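# Robust Sparse Analysis Regularization Without Dual Certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the main theorem of Vaiter, Peyré, Dossal and Fadili on $\ell^1$-analysis regularization. The theorem states that if an identifiability criterion is below one and the noise is small, then the regularized problem has a unique, explicit solution with the correct analysis signs. The proofs we know of construct a dual certificate, verify optimality conditions and then establish uniqueness. We replace these steps by a linear change of variables. The objective becomes a sum of three terms which the announced solution minimizes simultaneously. Only linear algebra and Hölder's inequality are used, and the hypotheses and constants are the original ones. The same change of variables proves the companion theorems on noiseless identifiability and on robustness to bounded noise. It also identifies the criterion as a null space constant.

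**Index Terms.** Analysis regularization, inverse problems, generalized Lasso, sign recovery, noise robustness, null space property, total variation.

## I. Introduction

### A. Inverse Problems and Analysis Sparsity

A signal $x_0\in\mathbb R^N$ is observed through a matrix $\Phi\in\mathbb R^{Q\times N}$ as
$$y=\Phi x_0+w,$$
where $w$ is a noise vector. Suppose that $D^*x_0$ is sparse for some dictionary $D\in\mathbb R^{N\times P}$. One then estimates $x_0$ by solving, for some $\lambda>0$,
$$\min_{x\in\mathbb R^N}\ L(x),\qquad L(x)=\tfrac12\|y-\Phi x\|_2^2+\lambda\|D^*x\|_1, \tag{$\mathcal P_\lambda$}$$
or, when there is no noise,
$$\min_{x\in\mathbb R^N}\ \|D^*x\|_1\quad\text{subject to}\quad \Phi x=y. \tag{$\mathcal P_0$}$$
The Lasso, 1-D total variation and the Fused Lasso are of this form. Neither $\Phi$ nor $D$ is assumed to have full rank.

Vaiter, Peyré, Dossal and Fadili [1] found an essentially sharp condition for $(\mathcal P_\lambda)$ to recover the signs of $D^*x_0$. Our purpose is to prove their theorem more simply.

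### B. Notations

We write $M^*$ for the transpose of a matrix $M$, $M^+$ for its pseudoinverse, and $M^{+,*}=(M^+)^*$. As in [1],
$$\|M\|_{p,q}=\max_{x\ne0}\|Mx\|_q/\|x\|_p .$$
An index set in subscript selects columns of a matrix or entries of a vector. Throughout,
$$s=\operatorname{sign}(D^*x_0),\qquad I=\operatorname{supp}(s),\qquad J=I^c,\qquad T=\min_{i\in I}|(D^*x_0)_i| .$$
The sets $I$ and $J$ are the $D$-support and the $D$-cosupport of $x_0$. Empty vectors and matrices have norm $0$, and $\min\emptyset=1/0=+\infty$.

### C. Cospace and Extended Null Space

**Definition 1.** The *cospace* is $\mathcal G=\operatorname{Ker}D_J^*$. The *extended null space* is
$$\mathcal N=\{h\in\mathbb R^N:\ \langle\Phi h,\Phi g\rangle=0\ \text{ for all } g\in\mathcal G\}.$$

Thus $x_0\in\mathcal G$ and $\operatorname{Ker}\Phi\subseteq\mathcal N$. The idea of this paper is to use $\mathcal N$, instead of $\mathcal G^\perp$, as a complement of $\mathcal G$. In these coordinates the data fidelity has no cross term, and $\|D_J^*x\|_1$ depends only on the component in $\mathcal N$.

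### D. Organization of this Paper

The statements are in Section II. Section III compares the argument with earlier ones, Section IV works out two examples, and Section V contains the proofs. The main theorem needs only Sections V-A and V-B.

## II. Contributions

We give new proofs of the three theorems of [1], of which the first is the main one.

1. **Robustness to small noise** follows from one identity for $L$.
2. **Noiseless identifiability** follows from the inclusion $\operatorname{Ker}\Phi\subseteq\mathcal N$.
3. **Robustness to bounded noise** holds because projecting onto $\mathcal G$ along $\mathcal N$ decreases $L$.

All statements are made under the restricted injectivity assumption of [1],
$$\operatorname{Ker}\Phi\cap\mathcal G=\{0\}. \tag{$H_J$}$$
Let the columns of $U$ be a basis of $\mathcal G$. Then $U^*\Phi^*\Phi U$ is positive definite. Following [1], we set
$$A=U(U^*\Phi^*\Phi U)^{-1}U^*,$$
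$$\Omega=D_J^+(\Phi^*\Phi A-\mathrm{Id})D_I,\qquad B=D_J^+(\Phi^*\Phi A-\mathrm{Id})\Phi^* .$$
The matrix $A$ is symmetric and independent of the basis. It is $0$ if $\mathcal G=\{0\}$.

### A. Robustness to Small Noise

**Definition 2** ([1]). For $p\in\mathbb R^{I}$, let
$$\mathrm{IC}(p)=\min_{u\in\operatorname{Ker}D_J}\|\Omega p-u\|_\infty .$$
The *identifiability criterion* of $x_0$ is $\mathrm{IC}(s_I)$.

**Theorem 1** ([1, Theorem 1]). *Assume $(H_J)$ and $\mathrm{IC}(s_I)<1$. Take any $c_J>0$ with $c_J\ge\|B\|_{2,\infty}/(1-\mathrm{IC}(s_I))$, and let*
$$\tilde c_J=\left[\|D_I^*A\|_{\infty,\infty}\left(\frac{\|\Phi^*\|_{2,\infty}}{c_J}+\|D_I\|_{\infty,\infty}\right)\right]^{-1}.$$
*Whenever*
$$c_J\|w\|_2<\lambda<T\tilde c_J, \tag{1}$$
*problem $(\mathcal P_\lambda)$ has exactly one solution, namely*
$$\hat x=x_0+A\Phi^*w-\lambda AD_Is_I .$$
*This solution lies in $\mathcal G$ and satisfies $\operatorname{sign}(D^*\hat x)=s$.*

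The smallest allowed $c_J$ gives the constants computed in the proof in [1]. Allowing larger values also covers the case $B=0$. The condition $\|w\|_2/T<\tilde c_J/c_J$ of [1] says that the interval (1) is nonempty. For $\lambda$ proportional to $\|w\|_2$, the formula for $\hat x$ gives $\|\hat x-x_0\|_2=O(\|w\|_2)$.

The criterion has the following geometric meaning.

**Proposition 1.** *Assume $(H_J)$. For every $p\in\mathbb R^I$,*
$$\mathrm{IC}(p)=\max\{\langle p,D_I^*h\rangle:\ h\in\mathcal N,\ \|D_J^*h\|_1\le1\}.$$

In words, $\mathrm{IC}(s_I)<1$ is the signed null space property $|\langle s_I,D_I^*h\rangle|<\|D_J^*h\|_1$, required of all nonzero $h$ in $\mathcal N$ and not only in $\operatorname{Ker}\Phi$. This form also shows why the threshold $1$ cannot be raised.

**Proposition 2** ([1, Proposition 1]). *Assume $(H_J)$ and $\|Bw\|_\infty<\lambda(\mathrm{IC}(s_I)-1)$. Then no solution $x$ of $(\mathcal P_\lambda)$ satisfies $\operatorname{sign}(D^*x)=s$.*

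### B. Noiseless Identifiability

**Theorem 2** ([1, Theorem 2]). *Assume $(H_J)$ and $\mathrm{IC}(s_I)<1$. If $y=\Phi x_0$, then $x_0$ is the only solution of $(\mathcal P_0)$.*

### C. Robustness to Bounded Noise

**Definition 3** ([1]). The *recovery criterion* is $\mathrm{RC}(I)=\max_{\|p\|_\infty\le1}\mathrm{IC}(p)$.

By Proposition 1, $\mathrm{RC}(I)$ is the maximum of $\|D_I^*h\|_1$ over $h\in\mathcal N$ with $\|D_J^*h\|_1\le1$.

**Theorem 3** ([1, Theorem 3]). *Assume $(H_J)$, $\mathrm{RC}(I)<1$ and*
$$\lambda>\frac{\|B\|_{2,\infty}\|w\|_2}{1-\mathrm{RC}(I)}. \tag{2}$$
*Then $(\mathcal P_\lambda)$ has exactly one solution $x^\star$. Its $D$-support is contained in $I$, and*
$$\|x^\star-x_0\|_2\le\|A\|_{2,2}\big(\|\Phi\|_{2,2}\|w\|_2+\lambda\|D_I\|_{\infty,2}\big). \tag{3}$$

**Remark 1.** In [1], $\lambda$ is written as $\rho>1$ times the right side of (2), and the last norm in (3) is printed as $\|D_I\|_{2,\infty}$. These two indices have to be exchanged. Indeed, take $\Phi=D=\mathrm{Id}$, $x_0=(3,3,3,3,0)$, $w=(0,0,0,0,1)$ and $\lambda=\rho=2$. Then $x^\star=(1,1,1,1,0)$ and the error is $4$, whereas the printed bound is $3$.

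## III. Related Works

### A. Previous Works on Synthesis Identifiability and Robustness

For $D=\mathrm{Id}$, the criterion $\mathrm{IC}$ is due to Fuchs [2], and the condition $\mathrm{IC}<1$ is the irrepresentable condition of [3]. The criterion $\mathrm{RC}$ is due to Tropp [4]. The standard method of proof exhibits a subgradient certifying optimality, as in [2] and in Wainwright's primal-dual witness construction [5].

Several earlier ideas are close to ours.

- Tropp [4, Lemma 6] perturbs the minimizer restricted to the support and shows that the objective increases. He splits the perturbation along coordinates and uses the subgradient equation of the restricted minimizer. In [6] he gives a direct proof of the noiseless theorem of Fuchs.
- Irrepresentability is known to imply the null space property; see [7, Proposition 1] and [8, Proposition 1]. Lemma 1 below extends this implication from $\operatorname{Ker}\Phi$ to $\mathcal N$, and to any dictionary.
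- Decoupling a least squares problem by orthogonalizing against a block of regressors is the Frisch–Waugh–Lovell device [9]. It is used for the Lasso, together with optimality conditions, in [10].

### B. Previous Works on Analysis Identifiability and Robustness

The proof of Theorem 1 in [1] rests on four lemmata. They give the first-order conditions, the normal cone to the subdifferential, a uniqueness criterion, and the certificate equation for the candidate $\hat x$.

Later proofs cover more general penalties and follow the same plan. Lee, Sun and Taylor [11] extend a primal-dual pair from a restricted problem. The works [12], [13] use partial smoothness together with a certificate-based uniqueness criterion. Related subdifferential characterizations are given in [14] for uniqueness and in [15] for pattern recovery.

Specialized to $(\mathcal P_\lambda)$, the shortest version of this plan that we know has four steps:

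1. Characterize the minimizers by subdifferential calculus.
2. Solve the resulting equation for a multiplier at $\hat x$, and bound that multiplier.
3. Prove uniqueness, for instance by showing that all minimizers have the same image under $\Phi$ and that a strictly feasible multiplier confines them to $\mathcal G$.
4. Check the signs of $D^*\hat x$.

Our proof has no counterpart of steps 1 and 3. Existence, optimality and uniqueness are read off together from the identity (6), and the formula for $\hat x$ comes out of it. Step 2 reduces to Lemma 1, which is a transposed form of its linear algebra and involves no candidate solution. Step 4 is the same one-line estimate as in [1].

The other two theorems simplify as well. Theorem 2 no longer passes through Theorem 1 and a limit $\lambda\to0$. Theorem 3 no longer needs the multiplier or the implicit equation of the restricted problem.

The signed analysis null space property is due to Nam, Davies, Elad and Gribonval [16]. It is asked in [1, Section III-B] whether some strengthening of it yields robustness. Robust null space properties that give error bounds are now known, see [17]. Proposition 1 shows that, for sign recovery, the condition of [1] is itself such a strengthening.

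Finally, the separation of smooth and nonsmooth directions recalls the $\mathcal{UV}$-decomposition [18], where the complement is the Euclidean one. The term $e$ in (6) is a Bregman distance, as used in [19].

## IV. Examples

### A. Lasso

For $D=\mathrm{Id}$, we have $\mathcal N=\{h:\ h_I=-\Phi_I^+\Phi_Jh_J\}$. Proposition 1 gives the quantities of Fuchs and Tropp,
$$\mathrm{IC}(s_I)=\|\Phi_J^*\Phi_I^{+,*}s_I\|_\infty,\qquad \mathrm{RC}(I)=\|\Phi_I^+\Phi_J\|_{1,1}.$$

### B. Total Variation Denoising

Let $\Phi=\mathrm{Id}$ and $(D^*x)_i=x_{i+1}-x_i$. The jumps of $x_0$ cut $\{1,\dots,N\}$ into blocks. The signals in $\mathcal G$ are those constant on each block, and the signals in $\mathcal N$ are those with zero mean on each block.

Assume $J\neq\emptyset$. The map $D_J^*$ is a bijection from $\mathcal N$ to $\mathbb R^J$. Hence the vertices of $\{h\in\mathcal N:\|D_J^*h\|_1\le1\}$ are, up to sign, the centered unit steps inside one block. On a block of length $n$, such a step equals $-(n-k)/n$ at the first $k$ points and $k/n$ at the others, where $1\le k<n$.

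Let $a$ and $a'$ be the signs of the jumps of $x_0$ entering and leaving the block, with value $0$ at an end of the signal. Proposition 1 gives
$$\mathrm{IC}(s_I)=\max_{\text{blocks}}\ \max_{1\le k<n}\frac{|(n-k)a+ka'|}{n}.$$
This equals $1$ if some block of length at least two lies between two jumps of the same sign, and it is less than $1$ otherwise. We recover the staircase dichotomy of [1, Section IV-C].

## V. Proofs

### A. Preparatory Lemma

**Lemma 1.** *Assume $(H_J)$. Then $\mathbb R^N=\mathcal G\oplus\mathcal N$. In particular, $D_J^*h\ne0$ for every nonzero $h\in\mathcal N$. Moreover, for all $h\in\mathcal N$, $p\in\mathbb R^I$ and $w\in\mathbb R^Q$,*
$$|\langle p,D_I^*h\rangle|\le\mathrm{IC}(p)\,\|D_J^*h\|_1,\qquad |\langle w,\Phi h\rangle|\le\|Bw\|_\infty\|D_J^*h\|_1 . \tag{4}$$

*Proof.* By the formula for $A$, the matrix $A\Phi^*\Phi$ maps into $\mathcal G$, fixes the columns of $U$, and has kernel $\operatorname{Ker}(U^*\Phi^*\Phi)=\mathcal N$. So $\mathbb R^N=\mathcal G\oplus\mathcal N$, and $R=\mathrm{Id}-A\Phi^*\Phi$ is the projector onto $\mathcal N$ along $\mathcal G$.

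Let $h\in\mathcal N$ and $z=D_J^*h$. Since $D_J^*D_J^{+,*}D_J^*=D_J^*$, the vector $h-D_J^{+,*}z$ lies in $\mathcal G$. Applying $R$ gives $h=RD_J^{+,*}z$. By definition, $\Omega^*=-D_I^*RD_J^{+,*}$ and $B^*=-\Phi RD_J^{+,*}$. Therefore
$$\langle p,D_I^*h\rangle=-\langle\Omega p,z\rangle,\qquad \langle w,\Phi h\rangle=-\langle Bw,z\rangle . \tag{5}$$
As $z$ is orthogonal to $\operatorname{Ker}D_J$, we may replace $\Omega p$ by $\Omega p-u$ for any $u\in\operatorname{Ker}D_J$. Hölder's inequality gives (4). ∎

### B. Proof of Theorem 1

Put $b=\Phi^*w-\lambda D_Is_I$, so that $\hat x=x_0+Ab$. Put also
$$e(x)=\|D_I^*x\|_1-\langle s_I,D_I^*x\rangle .$$
Every $x\in\mathbb R^N$ can be written uniquely as $x=x_0+g+h$ with $g\in\mathcal G$ and $h\in\mathcal N$. Since $\Phi g\perp\Phi h$ and $D_J^*x=D_J^*h$,
$$\tfrac12\|y-\Phi x\|_2^2=\tfrac12\|w\|_2^2-\langle\Phi^*w,g+h\rangle+\tfrac12\|\Phi g\|_2^2+\tfrac12\|\Phi h\|_2^2,$$
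$$\|D^*x\|_1=\|D^*x_0\|_1+\langle D_Is_I,g+h\rangle+\|D_J^*h\|_1+e(x).$$
Adding $\lambda$ times the second line to the first gives
$$L(x)-L(x_0)=\underbrace{\tfrac12\|\Phi g\|_2^2-\langle b,g\rangle}_{q(g)}+\underbrace{\tfrac12\|\Phi h\|_2^2-\langle b,h\rangle+\lambda\|D_J^*h\|_1}_{r(h)}+\lambda e(x). \tag{6}$$
We minimize the three terms separately.

1. In the basis $U$, the quadratic $q$ has the positive definite Hessian $U^*\Phi^*\Phi U$. Its only minimizer on $\mathcal G$ is $g=U(U^*\Phi^*\Phi U)^{-1}U^*b=Ab$.

2. By (4), $r(h)\ge\delta\|D_J^*h\|_1$, where
$$\delta=\lambda(1-\mathrm{IC}(s_I))-\|Bw\|_\infty\ge(1-\mathrm{IC}(s_I))(\lambda-c_J\|w\|_2)>0 .$$
So the only minimizer of $r$ on $\mathcal N$ is $h=0$.

3. The function $e$ is nonnegative, and it vanishes wherever $\operatorname{sign}(D_I^*x)=s_I$. By (1),
$$\|D_I^*Ab\|_\infty\le\|D_I^*A\|_{\infty,\infty}\big(\|\Phi^*\|_{2,\infty}\|w\|_2+\lambda\|D_I\|_{\infty,\infty}\big)\le\lambda/\tilde c_J<T .$$
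Since $\hat x=x_0+Ab\in\mathcal G$, it follows that $\operatorname{sign}(D^*\hat x)=s$ and $e(\hat x)=0$.

Thus $\hat x$ minimizes all three terms of (6), and no other point minimizes both of the first two. It is therefore the unique minimizer of $L$. ∎

### C. Proofs of Propositions 1 and 2

These two proofs use the classical formula for the distance to a subspace [20, Section 5.8]. For a subspace $K\subseteq\mathbb R^m$ and $v\in\mathbb R^m$,
$$\min_{u\in K}\|v-u\|_\infty=\max\{\langle v,z\rangle:\ z\in K^\perp,\ \|z\|_1\le1\}. \tag{7}$$
None of the three theorems depends on it.

*Proof of Proposition 1.* Since $\mathbb R^N=\operatorname{Ker}D_J^*\oplus\mathcal N$, the map $D_J^*$ sends $\mathcal N$ onto $\operatorname{Im}D_J^*=(\operatorname{Ker}D_J)^\perp$. Apply (7) with $K=\operatorname{Ker}D_J$ and $v=\Omega p$, and write its variable as $-D_J^*h$ with $h\in\mathcal N$. By (5), $\langle\Omega p,-D_J^*h\rangle=\langle p,D_I^*h\rangle$. ∎

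*Proof of Proposition 2.* By Proposition 1, there is $h\in\mathcal N$ with $\|D_J^*h\|_1\le1$ and $\langle s_I,D_I^*h\rangle=-\mathrm{IC}(s_I)$. Let $x$ satisfy $\operatorname{sign}(D^*x)=s$. Then $x\in\mathcal G$, and $e$ vanishes near $x$. The identity (6) requires only $(H_J)$. Together with (4), it gives for small $t>0$
$$L(x+th)-L(x)=r(th)\le\tfrac{t^2}{2}\|\Phi h\|_2^2-t\big(\lambda(\mathrm{IC}(s_I)-1)-\|Bw\|_\infty\big)<0 .$$
Hence $x$ is not a solution. ∎

### D. Proof of Theorem 2

Any other feasible point is $x_0+h$ with $0\ne h\in\operatorname{Ker}\Phi\subseteq\mathcal N$. By Lemma 1,
$$\begin{aligned}\|D^*(x_0+h)\|_1&\ge\langle s_I,D_I^*(x_0+h)\rangle+\|D_J^*h\|_1\\ &\ge\|D^*x_0\|_1+(1-\mathrm{IC}(s_I))\|D_J^*h\|_1>\|D^*x_0\|_1 .\qquad\blacksquare\end{aligned}$$

### E. Proof of Theorem 3

Let $x\in\mathcal G$ and $0\ne h\in\mathcal N$. Taking $p=\operatorname{sign}(D_I^*h)$ in (4) gives $\|D_I^*h\|_1\le\mathrm{RC}(I)\|D_J^*h\|_1$. Also, $\langle y-\Phi x,\Phi h\rangle=\langle w,\Phi h\rangle$ because $x_0-x\in\mathcal G$. By the triangle inequality, (4) and (2),
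$$\begin{aligned}L(x+h)-L(x)&\ge-\langle w,\Phi h\rangle+\lambda\|D_J^*h\|_1-\lambda\|D_I^*h\|_1\\ &\ge\big(\lambda(1-\mathrm{RC}(I))-\|Bw\|_\infty\big)\|D_J^*h\|_1>0 .\end{aligned}$$
So every point outside $\mathcal G$ has a strictly larger objective than its projection onto $\mathcal G$ along $\mathcal N$. On $\mathcal G$, the continuous function $L$ is coercive and strictly convex by $(H_J)$. It thus has a unique minimizer $x^\star$ there, which is the unique solution of $(\mathcal P_\lambda)$. Its $D$-support lies in $I$ because $x^\star\in\mathcal G$.

It remains to bound $g=x^\star-x_0\in\mathcal G$, which we may assume to be nonzero. For $t>0$,
$$0\le L(x^\star-tg)-L(x^\star)\le t\langle w-\Phi g,\Phi g\rangle+\tfrac{t^2}{2}\|\Phi g\|_2^2+t\lambda\|D_I^*g\|_1 .$$
Divide by $t$ and let $t\to0$. Since $\|D_I^*g\|_1=\langle D_I\operatorname{sign}(D_I^*g),g\rangle\le\|D_I\|_{\infty,2}\|g\|_2$, we obtain
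$$\|\Phi g\|_2^2\le\big(\|\Phi\|_{2,2}\|w\|_2+\lambda\|D_I\|_{\infty,2}\big)\|g\|_2 .$$
With $U$ orthonormal, $\|A\|_{2,2}$ is the inverse of the smallest eigenvalue of $U^*\Phi^*\Phi U$. Hence $\|g\|_2^2\le\|A\|_{2,2}\|\Phi g\|_2^2$, and (3) follows. ∎

## Conclusion

The guarantees of [1] all follow from the decomposition $\mathbb R^N=\mathcal G\oplus\mathcal N$. Once the signs are fixed, the problem along $\mathcal G$ is a quadratic minimization, which yields the explicit solution. Along $\mathcal N$, the criteria $\mathrm{IC}$ and $\mathrm{RC}$ are null space constants. When they are below one and $\lambda$ dominates the noise, moving away from the solution in these directions increases the objective.
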